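# Sharp onset of critical behavior in the random XY ferromagnet and the smeared transition of Ga$_{1-x}$Mn$_x$N

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random-walk expansion is used to examine whether Griffiths effects can smear the Curie transition of an easy-plane dilute magnet such as Ga$_{1-x}$Mn$_x$N. We treat the classical site-diluted XY model at any concentration, with any ferromagnetic exchange of finite range, in three or any other number of dimensions. Let $T_\chi$ be the temperature above which the susceptibility is finite, and $t=(T-T_\chi)/T_\chi$. We prove that (i) for all $t>0$ the averaged correlations decay exponentially and the magnetization is infinitely differentiable in the field; (ii) the linear susceptibility diverges at least as $\ln(1/t)$; and (iii) the nonlinear susceptibility diverges at least as $1/t$. Short-range chemical clustering is allowed. For the soft-spin random-$T_{\rm C}$ model at moderate disorder we obtain $\gamma\ge1$. In these statistically homogeneous systems, order cannot emerge as a tail beneath a bounded response.

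---

Among dilute magnetic semiconductors, Ga$_{1-x}$Mn$_x$N is unusual in being a ferromagnetic insulator, with Mn$^{3+}$ spins coupled by short-range superexchange [1,2]. It is therefore a natural testing ground for the theory of phase transitions under quenched dilution. Stefanowicz *et al.* [3] studied easy-plane films with $x$ up to 10% and found that the effective critical exponents fall to zero near $T_{\rm C}$. They fitted this smearing with a spread $\Delta x=(0.2\pm0.1)$% of Mn content. They left open whether the spread reflects macroscopic inhomogeneity or the Griffiths effects [4] present in every random alloy.

Later experiments showed that variations of the growth temperature do produce macroscopic gradients of $T_{\rm C}$ [5]. Rare-region arguments suggest that point disorder alone leaves a classical transition sharp [6], but they are heuristic. Rigorous expansions give a smooth magnetization at high temperature or in strong fields [7], and do not reach the transition. Without disorder, the Simon–Lieb inequality shows that a finite susceptibility implies exponential decay and that the susceptibility diverges at its threshold [8]. With disorder, the two factors in that inequality depend on the same impurities, and the argument fails. For the diluted XY model, Dario and Garban proved low-temperature order above the percolation threshold [9]. Pei recently proved Lipschitz continuity of the susceptibility threshold in two dimensions, without identifying it with the threshold of exponential decay [10].

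Here we show that these two thresholds coincide in every dimension, and we bound from below the divergence of the response at the threshold. The new step is to stop the random walk that carries the correlations once it has visited a prescribed number of sites. Its weight then *decreases* when Mn ions are added elsewhere, whereas the correlation that remains to be carried *increases*. The disorder average of their product is therefore at most the product of their averages.

We consider a periodic lattice with equivalent sites, such as the fcc or hcp cation lattice, and the Hamiltonian ($k_{\rm B}=1$)

$$
\frac{\mathcal H}{T}=-\sum_{\{i,j\}}\frac{J_{ij}}{T}\,\eta_i\eta_j\cos(\theta_i-\theta_j)-h\sum_i\eta_i\cos\theta_i . \tag{1}
$$

The couplings $J_{ij}\ge0$ have the lattice symmetry and vanish beyond a distance $R$. We put $J_0=\sum_jJ_{ij}>0$. The occupation $\eta_i\in\{0,1\}$ has mean $x>0$. It is a nondecreasing function of independent random variables $\zeta$ attached to the sites within a distance $\ell$ of $i$, with the same rule and statistics at every site. The random alloy corresponds to $\ell=0$, and $\ell>0$ describes clustering. Let $b$ be the number of sites in a ball of radius $2\ell$, so that $b=1$ for the random alloy.

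The disorder average is denoted by $\mathbb E$. Infinite-volume limits are taken along boxes $\Lambda$ with free boundaries. With $M(h)$ the magnetization per site, define at $h=0$

$$
g_{ij}=\lim_\Lambda\mathbb E\langle\eta_i\eta_j\cos(\theta_i-\theta_j)\rangle,\qquad \chi=\sum_jg_{0j},\qquad \chi_3=-M'''(0), \tag{2}
$$

and $T_\chi=\inf\{T:\chi(T)<\infty\}$. Our results are as follows.

(i) Whenever $\chi(T)<\infty$, and in particular for every $T>T_\chi$, $g_{ij}$ decays exponentially. Moreover, $M(h)$ is infinitely differentiable for all real $h$, with $M(0)=0$ and $M'(0)=\chi/2$.

(ii) If $T_\chi>0$, then $\chi(T_\chi)=\infty$, and for $0<t\le1$

$$
\chi\ \ge\ a\ln(1/t)-C,\qquad a=\frac{2T_\chi}{bJ_0}. \tag{3}
$$

(iii) Under the same conditions,

$$
\chi_3\ \ge\ c/t-C . \tag{4}
$$

Here and below, $c$ and $C$ are positive constants independent of the volume. In Eqs. (3) and (4) they are also independent of $t$. The condition $T_\chi>0$ holds, for example, for the cubic random alloy above its percolation threshold [9].

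The proof starts from spins of adjustable length. In a finite $\Lambda$, let $z_i=\sqrt{s_i}\,e^{i\theta_i}$ with $0\le s_i\le1$, and put

$$
p_{ij}=\frac{J_{ij}}{2T},\qquad p=\frac{J_0}{2T},\qquad Z(s)=\int\prod_i\frac{d\theta_i}{2\pi}\,\exp\Big(\sum_{i,j}p_{ij}z_i\bar z_j\Big).
$$

We write $G_{ij}(s)=\langle z_i\bar z_j\rangle_s$ and $\sigma_i={\rm Re}\,z_i$. The alloy is the case $s=\eta$. Note that $0\le G_{ij}\le1$ and $G_{ii}=s_i$.

Ginibre's inequality [11] states that, for nonnegative couplings, the functions $\cos(\sum_i\nu_i\theta_i)$ with integer $\nu_i$ have nonnegative means and covariances. It has two consequences.

(A) $G_{ij}$, and the mean of any product of the $\sigma_i$, are nondecreasing in each $s_k$ and in $1/T$.

(B) For $0\le\tau\le s$ componentwise, the ratio $\rho(\tau;s)=Z(s-\tau)/Z(s)$ is at most 1. It is nonincreasing in $1/T$, and in every $s_k$ for which $\tau_k=0$.

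To see (B), note that the derivatives of $\ln Z$ with respect to $1/T$ and $\sqrt{s_k}$ are nonnegative and nondecreasing in $s$. They are therefore no larger at $s-\tau$ than at $s$. Since $s_k=0$ amounts to deleting site $k$, enlarging $\Lambda$ raises $G$ and lowers $\rho$.

We next derive the fixed-length form of the Brydges–Fröhlich–Spencer expansion [12]. The mean of $zf(z,\bar z)$ on the circle $|z|^2=s$ equals the integral over $0\le\tau\le s$ of the mean of $\partial f/\partial\bar z$ on the circle $|z|^2=s-\tau$. This is checked directly on monomials. For a polynomial $F$ it gives

$$
\langle z_iF\rangle_s=\int_0^{s_i}\!d\tau\,\rho(\tau e_i;s)\Big\langle\frac{\partial F}{\partial\bar z_i}+F\sum_kp_{ik}z_k\Big\rangle_{s-\tau e_i}, \tag{5}
$$

where $e_i$ is the unit vector of site $i$. Iteration yields

$$
\langle z_iF\rangle_s=\sum_j\sum_{\omega:i\to j}\int dw_\omega\,\Big\langle\frac{\partial F}{\partial\bar z_j}\Big\rangle_{s-\tau}. \tag{6}
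$$

Each walk $\omega$ carries a holding time at each visit, and $\tau_k$ is now the total time spent at $k$. The weight $dw_\omega$ is the product of the $p_{kl}$ over the steps, times $\rho(\tau;s)$, times the Lebesgue measure of the holding times restricted to $\tau\le s$. In particular, $G_{ij}=\sum_{\omega:i\to j}\int dw_\omega$.

Let $dw^\circ_\omega$ be the same weight without the last holding time. The iteration may be stopped on arrival at a site $y$, which leaves the term $dw^\circ_\omega\langle z_yF\rangle_{s-\tau}$. Since $\rho\le1$, walks from a given site with $q$ steps and total time $|\tau|=\sum_k\tau_k\le U$ obey

$$
\sum_\omega\int dw^\circ_\omega\le\frac{(pU)^q}{q!}. \tag{7}
$$

With $U=|\Lambda|$, this also proves that the iteration converges.

We need one inequality of the Simon–Lieb type [8]. For a set of sites $B$, let $s^B$ equal $s$ outside $B$ and zero on $B$. For $y\in B$ and $j\notin B$,

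$$
G_{yj}(s)\le\sum_{k\in B,\ l\notin B}p_{kl}\,G_{lj}(s^B). \tag{8}
$$

To prove it, start the walk at $j$ and stop it at its first step $l\to k$ into $B$. The remaining factor $G_{ky}(s-\tau)$ is at most 1. No time has been spent in $B$, so $\rho(\tau;s)\le\rho(\tau;s^B)$ by (B). The walks from $j$ to $l$ then sum to $G_{jl}(s^B)$.

We now set $s=\eta$ and classify walks by the number of sites they discover. Let $\Omega_n$ be the set of walks from 0 that end on first arriving at their $(n+1)$th distinct site, denoted by $y$. Define

$$
W_\omega(\eta)=\eta_y\int dw^\circ_\omega,\qquad c_n^\Lambda=\sum_{\omega\in\Omega_n}\mathbb E\,W_\omega .
$$

Stopping the expansion of $G_{0j}$ at the first arrival at $j$ leaves the factor $G_{jj}(\eta-\tau)=\eta_j$. Hence $\sum_j\mathbb E\,G_{0j}=\sum_nc_n^\Lambda$.

Walks in $\Omega_n$ have $|\tau|\le n$, so $c_n^\Lambda$ is finite by Eq. (7). They also stay within a distance $nR$ of 0. Once $\Lambda$ contains this ball, (B) shows that $c_n^\Lambda$ decreases with $\Lambda$ to a limit $c_n$. Therefore

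$$
\sum_{n\ge0}c_n\le\chi . \tag{9}
$$

The central step is the disorder average. Let $D_n=(n+1)R+2\ell$ and $|j|>D_n$, and stop the expansion of $G_{0j}$ on $\Omega_n$. For each $\omega\in\Omega_n$, let $S$ be the set of its $n+1$ sites, and let $B$ be the set of sites within $2\ell$ of $S$. Then $|B|\le(n+1)b$, $j\notin B$, and $(\eta-\tau)^B=\eta^B$. The remaining factor $G_{yj}(\eta-\tau)$ vanishes unless $\eta_y=1$, so Eq. (8) gives

$$
G_{0j}(\eta)\le\sum_{\omega\in\Omega_n}\ \sum_{k\in B,\ l\notin B}p_{kl}\,W_\omega(\eta)\,G_{lj}(\eta^B). \tag{10}
$$

Fix $\omega$ and condition on the variables $\zeta$ within a distance $\ell$ of $S$. This fixes $\eta$ on $S$. By (B), $W_\omega$ is a nonincreasing function of the other variables. By (A), $G_{lj}(\eta^B)$ is a nondecreasing function of them, and it does not depend on the conditioned variables.

Harris' inequality [13] states that a nonincreasing and a nondecreasing function of independent variables have nonpositive covariance. Thus

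$$
\mathbb E\big[W_\omega\,G_{lj}(\eta^B)\big]\le\mathbb E\,W_\omega\ \mathbb E\,G_{lj}(\eta^B)\le g_{lj}\,\mathbb E\,W_\omega . \tag{11}
$$

Inserting this into Eq. (10) and letting $\Lambda$ grow, we obtain

$$
g_{0j}\le\kappa_n\max_{|l|\le D_n}g_{lj},\qquad \kappa_n=(n+1)\,b\,p\,c_n . \tag{12}
$$

All sites are equivalent and $g\le1$. If $\kappa_n<1$ for some $n$, iterating Eq. (12) therefore gives

$$
g_{ij}\le\kappa_n^{\,|i-j|/D_n-1},
$$

and hence $\chi<\infty$. Conversely, if $\kappa_n\ge1$ for all $n$, the sum in Eq. (9) dominates a multiple of the harmonic series, and $\chi=\infty$. It follows that *finite susceptibility, exponential decay, and the existence of an $n$ with $\kappa_n<1$ are equivalent*. This proves the first assertion in (i).

The criterion also locates the boundary of the paramagnetic phase. Since $c_0=x$, the case $n=0$ gives $T_\chi\le bxJ_0/2$, which for the random alloy is the Curie–Weiss temperature. Using $c_n^\Lambda$ in place of $c_n$ gives finite-cluster upper bounds whose infimum is exactly $T_\chi$.

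To prove (ii), we compare two temperatures with $T_\chi/2\le T'<T_\chi\le T\le2T_\chi$. By (B), the weight of a walk with $q$ steps at $T'$ is at most $(T/T')^q$ times its weight at $T$.

Put $L=1+e^2J_0/T_\chi$ and take $n\ge1$. By Eq. (7) and $q!\ge(q/e)^q$, the walks in $\Omega_n$ with $q\ge Ln$ steps have total weight at most $\sum_{q\ge Ln}e^{-q}\le2e^{-n}$. Hence

$$
c_n(T')\le(T/T')^{Ln}\,c_n(T)+2e^{-n}. \tag{13}
$$

Since $\chi(T')=\infty$, we have $\kappa_n(T')\ge1$, that is, $c_n(T')\ge2T'/[(n+1)bJ_0]$. Letting $T'\uparrow T_\chi$, we find for $0\le t\le1$

$$
c_n(T)\ge\frac{a\,e^{-Lnt}}{n+1}-2e^{-n}. \tag{14}
$$

At $t=0$ the sum over $n$ diverges. For $t>0$ we use

$$
\sum_{n\ge0}\frac{e^{-Lnt}}{n+1}\ge-\ln(1-e^{-Lt})\ge\ln\frac1{Lt}.
$$

Together with Eq. (9), this establishes (ii).

We turn to the field dependence. If $F$ is a product of the $\sigma_i$, the real part of Eq. (6) reads

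$$
\langle\sigma_iF\rangle_s=\frac12\sum_j\sum_{\omega:i\to j}\int dw_\omega\Big\langle\frac{\partial F}{\partial\sigma_j}\Big\rangle_{s-\tau}. \tag{15}
$$

For two such products $P$ and $Q$, it implies a bound of the kind introduced by Lebowitz [14],

$$
0\le\langle PQ\rangle-\langle P\rangle\langle Q\rangle\le C\sum_{i\in P,\ j\in Q}G_{ij}, \tag{16}
$$

where $C$ depends only on the degrees. The left inequality is Ginibre's.

For the right inequality, use induction on the degree of $P=\sigma_iP'$ and apply Eq. (15) with $F=P'Q$. The terms in which $Q$ is differentiated total at most $\frac12\sum_{j\in Q}G_{ij}$. In the other terms, factorize $\langle Q\,\partial P'/\partial\sigma_j\rangle_{s-\tau}$ by the induction hypothesis. By (A), we may then replace $s-\tau$ by $s$ in $\langle Q\rangle$ and in the error. The main terms resum to $\langle P\rangle\langle Q\rangle$. The errors keep the required form, because the walks between two given sites have total weight at most 1.

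A cumulant $u_k$ of $k$ spins is a polynomial in their moments, and it vanishes if the moments factorize between two groups of spins. Any $k$ sites of diameter $D$ can be split into two groups at least $D/(k-1)$ apart. When $\chi<\infty$, Eq. (16) therefore shows that $\mathbb E|u_k|$ decays exponentially in $D$. Consequently, each derivative at $h=0$ of the averaged finite-volume magnetization $M_\Lambda$ is bounded uniformly in $\Lambda$.

To pass to all fields, we use the Lee–Yang theorem for plane rotators [15]. It states that the zeros $\pm ih_\alpha$ of the partition function are purely imaginary. That function is even and of exponential type, so Hadamard factorization gives

$$
M_\Lambda(h)=\frac1{|\Lambda|}\,\mathbb E\sum_\alpha\Big(\frac1{h+ih_\alpha}+\frac1{h-ih_\alpha}\Big). \tag{17}
$$

For real $h$ and $k\ge1$, it follows that

$$
|M_\Lambda^{(k)}(h)|\le\frac{2\,k!}{|\Lambda|}\,\mathbb E\sum_\alpha h_\alpha^{-k-1}.
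$$

For odd $k$ the right side equals $|M_\Lambda^{(k)}(0)|$. Even $k$ are covered by $h_\alpha^{-k-1}\le h_\alpha^{-k}+h_\alpha^{-k-2}$. All derivatives are thus bounded uniformly in $h$ and $\Lambda$.

The quenched free energy has a thermodynamic limit. By the Arzelà–Ascoli theorem, $M_\Lambda$ then converges together with all its derivatives. Since $M_\Lambda(0)=0$ and $\langle\sigma_i\sigma_j\rangle=G_{ij}/2$, this completes the proof of (i).

For (iii), apply Eq. (15) to four spins and subtract the three pairings. Summation over three of the sites gives

$$
-\sum_{j,k,l}u_4(i,j,k,l)=\frac34\sum_{\omega\ {\rm from}\ i}\int dw_\omega\sum_{k,l}\big[G_{kl}(\eta)-G_{kl}(\eta-\tau)\big]. \tag{18}
$$

Every bracket is nonnegative by (A), and those with $k=l$ add up to $|\tau|$. Now cut each walk at its first arrival at its endpoint $j$. The later part only adds time, and its weight sums to $\eta_j$. We may therefore use the first-arrival walks of $\Omega_n$, started at $i$, for a lower bound.

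A walk in $\Omega_n$ has at least $n$ steps. By Eq. (7), those with $|\tau|\le n/L$ have total weight at most $2e^{-n}$. After averaging over disorder, $\Omega_n$ thus contributes at least $(3n/4L)(c_n-2e^{-n})$, provided $i$ is farther than $nR$ from the boundary.

All contributions are nonnegative. We may keep those with $n\le N$, average over $i$, and let first $\Lambda$ and then $N$ grow. With Eq. (14),

$$
\chi_3\ge\frac3{4L}\sum_{n\ge1}n\,(c_n-2e^{-n})\ge\frac{3a}{8L\,(e^{Lt}-1)}-C . \tag{19}
$$

This proves (iii).

The logarithm in Eq. (3) arises from the factor $n+1$ in Eq. (12), which counts the places where the walk can leave the explored set. This loss can be avoided in the lattice version of the random-$T_{\rm C}$ model used in renormalization-group work [16]. There the lengths $s_i\ge0$ are thermal variables with weight $\exp(-r_is_i-\lambda s_i^2/2)\,ds_i$, $\lambda>0$. The $r_i$ are independent, identically distributed Gaussians of variance $\Delta$. We hold $\lambda$ and the law of $r$ fixed as $T$ varies, and assume $\Delta\le\lambda$.

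Integrate the unnormalized form of Eq. (6) over $s$ and shift $s\to s+\tau$. This replaces $\langle\cdot\rangle_{s-\tau}$ by $\langle\cdot\rangle_{r+\lambda\tau}$, and replaces $\rho$ by

$$
\tilde\rho=e^{-r\cdot\tau-\lambda\,\tau\cdot\tau/2}\ \frac{Z[r+\lambda\tau]}{Z[r]},
$$

where square brackets indicate dependence on the $r_i$.

Ginibre's inequality holds for these spins with powers of the lengths included [11]. Hence $G_{kl}[r]$ and $\langle s_k\rangle$ are nonincreasing in $r$, and the ratio of partition functions is nondecreasing. Under the Gaussian average, the factor $e^{-r\cdot\tau}$ shifts $r$ to $r-\Delta\tau$. Harris' inequality then gives

$$
\mathbb E\big(\tilde\rho\,G_{kl}[r+\lambda\tau]\big)\le\mathbb E\tilde\rho\ \,\mathbb E\,G_{kl}[r+(\lambda-\Delta)\tau]\le\mathbb E\tilde\rho\ \,\mathbb E\,G_{kl}[r]. \tag{20}
$$

The expansion of $\langle z_i\bar z_jz_k\bar z_l\rangle$ consists of walks $i\to j$ multiplied by $G_{kl}[r+\lambda\tau]$, and walks $i\to l$ multiplied by $G_{kj}[r+\lambda\tau]$. The first group totals at most $G_{ij}G_{kl}$, and Eq. (20) applies to the second. With $K=1/T$,

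$$
\frac{\partial\,\mathbb E G_{ij}}{\partial K}\le\frac12\sum_{k,l}J_{kl}\ \mathbb E G_{il}\ \mathbb E G_{kj}.
$$

Let $X_\Lambda=\max_i\sum_j\mathbb E G_{ij}$. It is finite, because $\langle s_i\rangle$ grows at most linearly in $\max_k|r_k|$, and it increases to $\chi$ with $\Lambda$. The last inequality gives $dX_\Lambda/dK\le J_0X_\Lambda^2/2$. As in the pure model [17], we integrate to any $K>1/T_\chi$ and let $\Lambda$ grow. For $T_\chi>0$ the result is

$$
\chi\ge\frac{2T_\chi}{J_0\,t}, \tag{21}
$$

so that $\gamma\ge1$ whenever this exponent exists.

These results can be compared with the model fitted in Ref. [3]. That model averages a response proportional to $[T-T_{\rm C}(x)]^{-\gamma}$, with $\gamma\simeq1.7$, over a Gaussian distribution $\mathcal P(x)$. Taken literally, the Gaussian leaves a spontaneous moment far above the nominal $T_{\rm C}$. Suppose instead that $\mathcal P$ ends at some $x_+$ and vanishes there at least linearly. Since $\gamma<2$, the averaged susceptibility then stays bounded as $T\downarrow T_{\rm C}(x_+)$, although a spontaneous moment appears just below that temperature.

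Statements (i) and (ii) exclude such an onset for the homogeneous alloy, with all its rare regions taken into account. Above $T_\chi$ there is no spontaneous moment, and at $T_\chi$ the response diverges. Within model (1), a smeared onset that survives as $h\to0$ therefore requires Mn correlations outside the class treated here. The macroscopic gradients found in Ref. [5] are one such possibility.

Three limitations should be stated. First, the proof uses Ginibre's inequality, so it covers classical XY spins but not Heisenberg spins, quantum spins, or Jahn–Teller anisotropy. Second, (i) gives $T_{\rm C}\le T_\chi$, but we do not prove equality, which to our knowledge is open even for the undiluted three-dimensional XY model. Third, the bounds are asymptotic and do not exclude apparent rounding in a finite field or temperature window. In particular, for site dilution we prove a power law for $\chi_3$ but only a logarithm for $\chi$.

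In summary, the site-diluted XY ferromagnet has a sharp onset of critical behavior at any concentration for which $T_\chi>0$ and for any finite range of ferromagnetic exchange. Exponential decay and a smooth magnetization curve persist throughout the paramagnetic Griffiths region $T>T_\chi$. At $T_\chi$ both the linear and the nonlinear susceptibility diverge, the latter at least as $1/t$. For this model of Ga$_{1-x}$Mn$_x$N, Griffiths effects alone cannot smear the onset of the transition.

---

[1] T. Dietl and H. Ohno, Rev. Mod. Phys. **86**, 187 (2014).

[2] M. Sawicki *et al.*, Phys. Rev. B **85**, 205204 (2012).

[3] S. Stefanowicz *et al.*, Phys. Rev. B **88**, 081201(R) (2013); arXiv:1306.5141.

[4] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[5] K. Gas *et al.*, J. Alloys Compd. **747**, 946 (2018); arXiv:1803.03308.

[6] A. J. Bray, Phys. Rev. Lett. **59**, 586 (1987); T. Vojta, J. Phys. A **39**, R143 (2006).

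[7] H. von Dreifus, A. Klein, and J. F. Perez, Commun. Math. Phys. **170**, 21 (1995).

[8] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); M. Aizenman and B. Simon, *ibid.* **77**, 137 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

[9] P. Dario and C. Garban, arXiv:2311.16546.

[10] Y. R. Pei, arXiv:2609.14201.

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); D. Brydges, J. Fröhlich, and A. D. Sokal, *ibid.* **91**, 117 (1983).

[13] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[14] J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972).

[15] F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975); E. H. Lieb and A. D. Sokal, *ibid.* **80**, 153 (1981).

[16] A. B. Harris and T. C. Lubensky, Phys. Rev. Lett. **33**, 1540 (1974); M. Dudka, R. Folk, Yu. Holovatch, and D. Ivaneiko, J. Magn. Magn. Mater. **256**, 243 (2003).

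[17] J. Glimm and A. Jaffe, Phys. Rev. D **10**, 536 (1974).
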